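# Sampling Perfect Matchings by Flips: A Gap Theorem for Bipartite Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask on which graph classes random flips produce a nearly uniform perfect matching quickly. We answer this, up to quasi-polynomial factors, for every hereditary class of bipartite graphs that is closed under duplicating vertices. If the flip chain is irreducible on such a class, then its mixing time is either at most $n^{O(\log n)}$ throughout the class, or at least $2^{\Omega(n)}$ on infinitely many of its graphs. The second case occurs exactly when the class contains arbitrarily large members of an explicit family of graphs, which we call traps. The upper bound needs no closure assumption: the chain mixes in time $n^{k^{O(1)}\log n}$ on every chordal bipartite graph without a $k$-trap. The factor $\log n$ in the exponent is necessary.

## 1 Introduction

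A reconfiguration rule links feasible solutions that differ by a small change. One may ask whether two given solutions are connected by such changes. One may also ask how many random changes are needed before the current solution is nearly uniform. The second question decides whether the rule is useful for sampling.

For perfect matchings, the smallest change is a *flip*, which replaces two opposite edges of a 4-cycle by the other two. Bonamy et al. [3] studied reachability under flips across graph classes, and ended by asking whether flips can be used to sample perfect matchings uniformly. Dyer, Jerrum and Müller [7] had found the largest hereditary class of bipartite graphs on which flips connect all perfect matchings. They left open the corresponding characterization for rapid mixing, and remarked that a largest such class might not exist. We identify the obstruction to quasi-polynomial mixing in bipartite graphs.

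### 1.1 The Flip Chain

All graphs in this paper are bipartite, and we call the vertices on the two sides *rows* and *columns*. The following chain, also known as the switch chain, is due to Diaconis, Graham and Holmes [6].

> **Flip chain**
>
> **State:** A perfect matching $M$ of a graph $G$ on $n$ vertices.
>
> **Step:** With probability $1/2$, do nothing. Otherwise choose $rc,r'c'\in M$ independently and uniformly. If $rc'$ and $r'c$ are edges, use them in place of $rc$ and $r'c'$.

The uniform distribution is stationary. The *mixing time* $t_{\rm mix}(G)$ is the number of steps needed, from the worst initial state, to come within total variation distance $1/4$ of it.

A class is *hereditary* if it is closed under taking induced subgraphs. It is *twin-closed* if it is closed under adding a *twin*, that is, a new vertex with the same neighborhood as an existing one. Chain, monotone, biconvex, convex and chordal bipartite graphs, which form the hierarchy studied in [6, 7], have both properties.

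### 1.2 Related Work

**Flips and graph classes.** A bipartite graph is *chordal bipartite* if every cycle of length at least six has a chord. The chain is irreducible throughout a hereditary class exactly when the class is chordal bipartite [7]. Matthews [15] and Blumberg [2] found biconvex graphs with exponential mixing time. Polynomial mixing is known for convex graphs of bounded degree [2], for monotone graphs [7], and for their non-bipartite extension, the quasimonotone graphs [8]. Outside the hereditary setting, Kang and Legrand-Duchesne [11] study flips under minimum degree conditions.

**Other samplers.** Perfect matchings can be sampled in polynomial time by more elaborate methods. This is due to Jerrum, Sinclair and Vigoda [10] for bipartite graphs, and to OpenAI [16] for general graphs (see also [13]). These algorithms change the edge weights and use additional moves, so they do not bound the mixing time of the flip chain.

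**Techniques.** We use the encoding argument of Jerrum and Sinclair [9], and inequalities between near-perfect matchings of the kind found in [1, 10]. Alternating cycles are split along chords in [8, 16]. Our reduction to a single conditioned edge is in the spirit of localization [5] and transport flows [4]. Lemma 10 is a directed analogue of Manning's bottleneck property [14].

### 1.3 Our results

Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. A *staircase of height $h$* is a path $r_1c_1r_2c_2\cdots r_hc_h$, starting at a row, in which $r_i$ is not adjacent to $c_j$ whenever $i<j$. The edges $r_ic_i$ are its *steps*.

A *$k$-trap* is a cycle that can be divided into four consecutive nonempty paths $B,S_1,T,S_2$ with the following properties.

- **(T1)** $S_1$ and $S_2$ are anticomplete staircases of height at least $k$, each leading from the *bottom* $B$ to the *top* $T$.
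- **(T2)** No row of $B$ is adjacent to a vertex of the cycle outside $B$. No column of $T$ is adjacent to a vertex of the cycle outside $T$.

Thus $B$ begins and ends with a column, and $T$ begins and ends with a row. The graphs of Matthews and Blumberg are traps in which $B$ and $T$ are single vertices. Let $\mathcal K_k$ be the class of chordal bipartite graphs with no $k$-trap.

**Theorem 1.** *Let $\mathcal C$ be a hereditary, twin-closed class of bipartite graphs. Exactly one of the following holds.*

1. *$\mathcal C$ contains a chordless cycle of length at least six, on which the flip chain is reducible.*
2. *$\mathcal C$ is chordal bipartite and contains $k$-traps for all $k$. Then $t_{\rm mix}\ge 2^{\Omega(n)}$ for infinitely many graphs in $\mathcal C$.*
3. *$\mathcal C\subseteq\mathcal K_k$ for some $k$. Then $t_{\rm mix}\le n^{O(\log n)}$ for all graphs in $\mathcal C$.*

This follows from Theorems 2 and 6. We note three further points.

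- On these classes, subexponential mixing implies quasi-polynomial mixing.
- Each $\mathcal K_k$ is hereditary and twin-closed (Proposition 4), and their union is the class of all chordal bipartite graphs. Hence there is no largest hereditary class with quasi-polynomial mixing. For twin-closed classes, the sequence $\mathcal K_2\subseteq\mathcal K_3\subseteq\cdots$ takes its place.
- The bound $n^{O(\log n)}$ is best possible (Proposition 5). Theorem 1 does not decide which classes in the third case mix in polynomial time.

Statements marked $(\ast)$ are proved in the appendices.

### 1.4 Notation

The letters $r,u$ denote rows, and $c,v$ denote columns. The definition of a trap is symmetric under exchanging rows with columns and $B$ with $T$. In a chordal bipartite graph, repeated splitting along chords divides a cycle of length $2j$ into $j-1$ cycles of length four. We call this a *quadrangulation*. It can be chosen to contain any given chord.

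Let $\Omega=\Omega(G)$ be the set of perfect matchings, which we assume to be nonempty. The *conductance* $\Phi$ is the minimum, over $S\subseteq\Omega$ with $0<|S|\le|\Omega|/2$, of the probability of leaving $S$ in one step from a uniform element of $S$. We use the standard bounds [9, 12]

$$\frac1{4\Phi}\le t_{\rm mix}\le\left\lceil 2\Phi^{-2}\ln(4|\Omega|)\right\rceil. \tag{1}$$

## 2 Exponential mixing

In this section we show that traps and twins together force slow mixing.

**Theorem 2.** *Suppose that $G$ contains a $k$-trap. By adding twins to an induced subgraph of $G$, one can obtain a graph on $n\ge 8k$ vertices with $t_{\rm mix}\ge 2^{n/24}/(8n^2)$.*

We first find a trap whose length is linear in its height.

**Lemma 3.** *If $G$ contains a $k$-trap, then for some $h\ge k$ it contains an $h$-trap of length at most $12h+8$ whose bottom and top are induced paths.*

*Proof.* Move all steps above the $k$th from both staircases into $T$. Then replace each of $B,T$ by a shortest path with the same ends inside its own vertex set. Both operations preserve (T1) and (T2).

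Let $T$ have $a$ rows. By symmetry we may assume that $B$ has at most $a$ columns, so the trap has length at most $4k+4a$. If $a\le2k$, take $h=k$.

Otherwise write $T=u_1v_1\cdots v_{a-1}u_a$ and put $h=\lfloor(a-1)/2\rfloor\ge k$. Since $T$ is induced, the paths
$$u_1v_1\cdots u_hv_h\quad\text{and}\quad u_av_{a-1}\cdots u_{h+2}v_{h+1}$$
are anticomplete staircases of height at least $h$. Take $u_{h+1}$ as the new top. Take the rest of the cycle, shortened to an induced path, as the new bottom. By (T2), none of its rows is adjacent to any $v_i$. We obtain an $h$-trap of length at most $4h+4(2h+2)$. ∎

*Proof of Theorem 2.* Take the graph induced by the trap of Lemma 3, and add one twin of every staircase vertex. Then $8h\le n\le24h+16$. We regard the twins as part of their staircases.

The path $B$ has one more column than it has rows, and its rows have no neighbors outside it. Hence exactly one edge of each perfect matching leaves $B$. Likewise exactly one leaves $T$. Each $S_i$ has equally many rows and columns. Its rows have outside neighbors only in $B$, and its columns only in $T$. Therefore $\Omega$ splits into three sets:

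- $\Omega_0$, where an edge joins $B$ to $T$ and both staircases are matched internally;
- $\Omega_i$ for $i=1,2$, where one edge joins $B$ to $S_i$, one joins $S_i$ to $T$, and the other staircase is matched internally.

No flip leads from $\Omega_1$ to $\Omega_2$. Such a flip would have to remove both edges leaving $S_1$, and so would keep $S_2$ matched internally.

Let $s$ be the total number of steps. An internally matched staircase is matched within each doubled step, which can be done in two ways per step. An induced path has at most one perfect matching after a vertex is deleted. Thus $|\Omega_0|\le n^22^s$.

Now consider matchings that follow $S_i$ from $B$ to $T$, using one edge between each pair of consecutive steps. They have four choices at each step of $S_i$, so $|\Omega_i|\ge2^{s+h}$. The chain is symmetric, so the smaller of $\Omega_1,\Omega_2$ shows that $\Phi\le n^22^{-h}$. Apply (1). ∎

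### Remarks

Twins are needed in Theorem 2. Take a path between two columns and add a row adjacent to all its columns. This graph contains a trap of linear height, but its flip graph is a path on $n/2$ matchings.

The next two statements show that the third case of Theorem 1 is sharp.

**Proposition 4** $(\ast)$**.** *The class $\mathcal K_k$ is hereditary and twin-closed.*

**Proposition 5** $(\ast)$**.** *Infinitely many graphs in $\mathcal K_{32}$ have $t_{\rm mix}\ge n^{\Omega(\log n)}$.*

## 3 Quasi-polynomial mixing

This section proves the following theorem.

**Theorem 6.** *For $k\ge2$, every $n$-vertex graph $G\in\mathcal K_k$ has $t_{\rm mix}(G)\le n^{k^{O(1)}\log n}$.*

Fix $G\in\mathcal K_k$. A quantity is *bounded* if it is at most a fixed polynomial in $k$. Put
$$H=3k+2,\qquad K=2H+k+2.$$

Sections 3.1 and 3.2 show that certain directed distances in $G$ behave like distances in a tree. In Section 3.3 we deduce that any edge cost which changes little under each flip has only logarithmic barriers. Section 3.4 shows that the negative logarithm of an edge's probability is such a cost on the relevant subgraphs. Section 3.5 combines these facts to bound the conductance.

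### 3.1 Distances in trap-free graphs

Let $F$ be the edge set of a connected subgraph of $G$. Define a digraph $\vec G_F$ on $V(F)$ as follows.

- Every edge $rc$ of $G[V(F)]$ gives an arc $r\to c$ of length $0$.
- Every edge $rc\in F$ also gives an arc $c\to r$ of length $1$.

This digraph is strongly connected. Write $d=d_F$ for its distance function, and call its shortest directed paths *geodesics*. Exchanging rows and columns reverses all arcs.

A geodesic starting at a column has the form $c_0r_1c_1r_2\cdots$, with $d(c_0,r_i)=d(c_0,c_i)=i$. Each subpath $r_ic_i\cdots r_jc_j$ is a staircase, since a forbidden edge would be a shortcut.

The *depth* of an edge $rc$ is $d(c,r)$. A *level function* is a function $\ell$ with $\ell(y)\le\ell(x)+d(x,y)$ for all $x,y$. Examples are $d(z,\cdot)$ and $-d(\cdot,z)$, plus any constant. Walks are undirected unless stated otherwise. Once $F$ is fixed, they lie in $G[V(F)]$.

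The next lemma is the only place where we use the absence of traps directly.

**Lemma 7.** *Let $W$ be a staircase of height $k$. Let $Q$ be a walk in $G-V(W)$ from a neighbor of the first vertex of $W$ to a neighbor of its last vertex. Let $L$ be the set of columns of $Q$ with a neighbor in $W$, and $U$ the set of such rows. Then $d_{E(Q)}(L,U)\le H$.*

*Proof.* Write $d=d_{E(Q)}$ and $\ell=d(L,\cdot)$. We first claim that $L$ lies in one component of the graph induced by
$$V_0=\{x\in V(Q):\ell(x)\le k+1\}.$$

For each $x\in V(Q)$, fix a shortest directed path $P_x$ from $L$ to $x$. It is trivial when $x\in L$. So it suffices to show, for each edge $xx'$ of $Q$, that $P_x$ and $P_{x'}$ start in the same component.

This is clear if $x,x'\in V_0$. Otherwise $\ell(x),\ell(x')\ge k+1$. The first $k$ steps of $P_x$ and of $P_{x'}$ form staircases $S,S'$ in $V_0$. If they are not anticomplete, we are done. If they are, join the initial vertices of $P_x,P_{x'}$ by a path $B$ with interior in $W$. Join the vertices following $S,S'$ by a path $T$, using the remainders of $P_x,P_{x'}$ and the edge $xx'$.

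All vertices of $T$ have $\ell\ge k+1$. Hence its columns have no neighbor in $S\cup S'\cup W$. The rows of $B$ lie in $W$, so their neighbors on $Q$ have $\ell=0$. We have found a $k$-trap, a contradiction. This proves the claim.

Let $B^*$ be the component containing $L$. By symmetry, $U$ lies in one component $T^*$ of the graph induced by $\{x:d(x,U)\le k+1\}$. Every neighbor on $Q$ of a row of $B^*$ lies in $B^*$. Every neighbor on $Q$ of a column of $T^*$ lies in $T^*$.

Suppose that $d(L,U)>H$. Then $d(B^*,T^*)\ge k+1$. Take a shortest directed path from $B^*$ to $T^*$ with interior outside both sets. It starts at a column and ends at a row. Its interior $W'$ is a staircase of height at least $k$. Since $W'$ avoids $L\cup U$, it is anticomplete to $W$.

Join $W$ and $W'$ by a bottom path in $B^*$ and a top path in $T^*$. The rows of $B^*$ are not in $U$, and the columns of $T^*$ are not in $L$. Thus (T2) holds, and we again obtain a $k$-trap. ∎

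Now fix any connected edge set $F$.

**Lemma 8.** *Let $D\ge1$ be an integer and $m=KD$. Let $J=c_0r_1\cdots r_m$ be a geodesic, and let $\ell$ be a level function with $\ell(c_0)=0$ and $\ell(r_m)=m$. Let $Q$ be a walk from $c_0$ to $r_m$ in which every edge has depth at most $D$, or has both ends at level at most $0$, or has both ends at level at least $m$. Then $Q$ has a vertex $x$ with*
$$0<\ell(x)<m,\qquad d(c_0,x)\le2m,\qquad d(x,r_m)\le2m.$$

*Proof.* Along $J$ we have $\ell(r_i)=\ell(c_i)=i$. Put $t=\lfloor(m-k)/2\rfloor$ and $W=r_{t+1}c_{t+1}\cdots r_{t+k}c_{t+k}$. If $Q$ meets $W$, we are done. Otherwise extend $Q$ along both ends of $J$ to a walk $Q^+$ from $c_t$ to $r_{t+k+1}$.

Lemma 7 gives a directed path $P$ in $\vec G_{E(Q^+)}$, of length at most $H$, from a column $a$ to a row $b$, both with neighbors in $W$. In particular $\ell(a)\le t+k$ and $\ell(b)\ge t+1$.

After truncation to $[0,m]$, the function $\ell$ increases along each arc of $\vec G_{E(Q^+)}$ by at most $D$ times its length. Hence all vertices of $P$ have levels in
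$$[\,t+1-HD,\ t+k+HD\,]\subset(0,m).$$
So each arc of $P$ of length $1$ comes from $J$ or has depth at most $D$.

The path $P$ contains a vertex $x$ of $Q$. Otherwise it would lie in $J-V(W)$, and would pass from level at most $t$ to level at least $t+k+1$ by increments of at most $1$. This is impossible without visiting $W$.

Extend $P$ at both ends by arcs of length $0$ from and to $W$. Let $y^-$ be its last vertex on $J$ up to $x$, and $y^+$ its first vertex on $J$ from $x$ onward. No edge of $J$ occurs between them, so $d(y^-,x)$ and $d(x,y^+)$ are at most $HD\le m$. Since $d(c_0,y^-)\le m$ and $d(y^+,r_m)\le m$, the lemma follows. ∎

**Lemma 9.** *Let $R$ be a geodesic from a column $v$ to a vertex $z$.*

*(a) Every $y\in R$ satisfies $d(z,y)\le d(z,v)+5K$.*

*(b) If $z$ is adjacent to $v$, then $d(y',y)\le10K$ whenever $y$ precedes $y'$ on $R$.*

*Proof.* (a) Write $R=c_0r_1c_1\cdots$. It suffices to consider $y=r_s$. Suppose that $d(z,r_s)>d(z,v)+5K$. Then $s>5K$. For $s-5K\le i\le s-K$, let
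$$A_i=\{x:d(c_i,x)\le2K,\ d(x,r_{i+K})\le2K\}.$$
Note that $r_s\in A_{s-K}$. Follow edges of $F$ from $z$ towards $r_s$, and stop on first reaching one of these sets. Let $Q$ be the resulting walk and $x\in A_j$ its last vertex. We will find an earlier vertex of $Q$ in some $A_i$.

*Case 1: $j\le s-3K$.* Put $i=j+2K$ and $\ell=d(v,\cdot)-i$. Form a walk from $c_i$ to $r_{i+K}$ from these pieces:

- $R$ backward to $c_j$, then a geodesic to $x$, all at levels at most $0$;
- $Q$ backward to $z$;
- $R$ backward to $r_{i+K}$, at levels at least $K$.

*Case 2: $j>s-3K$.* Put $i=j-2K$ and $\ell=s-i-d(\cdot,r_s)$. Every vertex $p$ on a geodesic from $z$ to $v$ satisfies $d(p,r_s)>5K$, and hence $\ell(p)<0$. Form a walk from $c_i$ to $r_{i+K}$ from these pieces:

- $R$ backward to $v$, then a geodesic from $z$ to $v$ traversed backward, all at levels at most $0$;
- $Q$ from $z$ to $x$;
- a geodesic from $x$ to $r_{j+K}$, then $R$ backward to $r_{i+K}$, all at levels at least $K$.

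In either case, apply Lemma 8 with $D=1$ to the part of $R$ from $c_i$ to $r_{i+K}$. It gives a vertex $x'\in A_i$ on the walk with $0<\ell(x')<K$. By its level, $x'$ lies on $Q$ and differs from $x$. This contradicts the choice of $Q$.

(b) Here $d(z,v)=0$. Part (a), with rows and columns exchanged, gives $d(y',v)\le5K$. Now apply (a) to the part of $R$ from $v$ to $y'$. ∎

### 3.2 Geodesics between adjacent vertices

Two vertices $x,y$ are *close* if $d(x,y)+d(y,x)$ is bounded. The bound may grow from one use to the next, but does so only a fixed number of times. A vertex $y$ of a walk is a *pivot* if $d(y,a)$ is bounded for all earlier vertices $a$, and $d(b,y)$ is bounded for all later vertices $b$.

Consider a geodesic from $v$ to $u$, where $uv$ is an edge. By Lemma 9(b), all its vertices are pivots, all its edges have bounded depth, and consecutive vertices are close.

**Lemma 10.** *Let $uv$ be an edge. Let $A$ and $Q$ be walks from $v$ to $u$ whose edges have bounded depth. Then every pivot of $A$ is close to a vertex of $Q$.*

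*Proof.* Let $D$ bound the depths, and let $R$ be a geodesic from $v$ to $u$. We first show that every $z\in R$ is close to $Q$.

If $R$ has length less than $KD$, then $z$ is close to $v$. Otherwise choose a subpath $J$ of length $KD$, from a column to a row, that contains $z$. Extend $Q$ along $R$ to a walk between the ends of $J$. Apply Lemma 8, with a translate of $d(v,\cdot)$ as the level function. The resulting vertex $x$ lies on $Q$, by its level. Lemma 9(b) shows that $d(x,z)$ and $d(z,x)$ are at most $2KD+10K$.

In the same way, every vertex of $R$ is close to $A$. Split $A$ at a pivot $y$. The geodesic $R$ starts on the first part and ends on the second, and its consecutive vertices are close. So some $z\in R$ is close both to a vertex $a$ of the first part and to a vertex $b$ of the second. Since $d(y,a)$ and $d(b,y)$ are bounded, $y$ is close to $z$, and hence to $Q$. ∎

**Lemma 11.** *Let $u,v,u',v'$ form a 4-cycle in $G[V(F)]$. Let $R$ be a geodesic from $v$ to $u$, and $R'$ one from $v'$ to $u'$. Then some vertex of $R$ is close to $R'$.*

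*Proof.* Take geodesics $S$ from $v$ to $u'$ and $S'$ from $v'$ to $u$. Following $S$, then $R'$ backward, then $S'$ gives a walk from $v$ to $u$. By Lemma 10, every vertex of $R$ is close to $S$, $R'$ or $S'$. If $R'$ occurs, we are done. Otherwise, since $R$ starts on $S$ and ends on $S'$, some $y\in R$ is close to vertices $z\in S$ and $z'\in S'$.

Follow $S'$ from $v'$ to $z'$, then a geodesic to $z$, then $S$ to $u'$. The middle part lies on a closed directed walk of bounded length. Hence all edges of this walk have bounded depth, and $z$ is a pivot by Lemma 9(b). Lemma 10 for the edge $u'v'$ shows that $z$, and therefore $y$, is close to $R'$. ∎

**Lemma 12.** *There is a bounded integer $D$ with the following property. Let $C$ be a cycle of length $m>4D$, and let $F=E(C)$. Then $\vec G_F$ has a directed cycle of length at most $D$ that uses a chord of $C$ whose ends are at distance at least $m/D$ along $C$.*

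*Proof.* A quadrangulation of $C$ has a central 4-cycle, whose vertices divide $C$ into four paths of length at most $m/2$. The longest of these gives a chord $uv$ that divides $C$ into two paths of length at least $m/4$.

Let $R$ be a geodesic from $v$ to $u$. By Lemma 10, every vertex of $R$ is close to both paths. Fix a bounded integer $D_0$ that serves as the closeness bound here and for consecutive vertices of $R$.

We claim that some close pair is at distance at least $m/20$ along $C$. Otherwise consecutive vertices of $R$ are at distance less than $m/20$. So some $y\in R$ is at distance between $m/10$ and $3m/20$ from $v$, and hence at least $m/10$ from $u$. Then $y$ is at distance at least $m/10$ from the path not containing it, a contradiction.

This close pair lies on a closed directed walk of length at most $D_0$, which has at most $2D_0$ arcs. One arc joins vertices at distance at least $m/(40D_0)$ along $C$. It lies on a directed cycle of length at most $D_0$. Take $D=40D_0$. ∎

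### 3.3 Flip sequences of small cost

For a real function $h$ on the edges, let $h(M)=\sum_{f\in M}h(f)$. Call $h$ *$\gamma$-balanced* if, on every 4-cycle, the costs of the two pairs of opposite edges differ by at most $\gamma$. By quadrangulation, the two perfect matchings of a cycle of length $2j$ then differ in cost by at most $(j-1)\gamma$.

**Lemma 13.** *Let $h$ be $\gamma$-balanced, and let $X,Y$ be perfect matchings that differ on $m>0$ vertices. They are joined by a sequence of flips on these vertices in which every matching has cost at most*
$$\max\{h(X),h(Y)\}+\gamma\bigl(\min\{m,4D\}+2D^2\ln m\bigr),$$
*where $D$ is given by Lemma 12.*

*Proof.* We use induction on $m$; the case $m=4$ is trivial. Put $h^*=\max\{h(X),h(Y)\}$. If $X\triangle Y$ has several cycles, change them one at a time, beginning with those that decrease the cost. The matchings between these changes have cost at most $h^*$, so induction applies.

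Assume that $X\triangle Y$ is one cycle $C$. We may ignore the vertices outside $C$. For a chord $f$, let $M_f$ be the unique perfect matching of $C+f$ containing $f$. The cycles $X\triangle M_f$ and $M_f\triangle Y$ are the two shorter cycles into which $f$ splits $C$.

If some chord has $h(M_f)\le h^*$, apply induction to both pairs. If $m\le4D$, take a chord cutting off a 4-cycle. Then $h(M_f)\le h^*+\gamma$, and induction again gives the bound. We may therefore assume that $m>4D$ and that every chord has $h(M_f)>h^*$.

Take the directed cycle from Lemma 12. Let $e_1,\dots,e_j$ be its arcs of length $0$ and $f_1,\dots,f_j\in E(C)$ its arcs of length $1$, viewed as edges. Here $j\le D$. Let $I$ index those $e_i$ that are chords. Identifying edge sets with incidence vectors, we claim that

$$\sum_{i\in I}M_{e_i}=\sum_{i=1}^j(e_i-f_i)+\alpha X+\beta Y,\qquad \alpha,\beta\ge0,\quad\alpha+\beta=|I|. \tag{2}$$

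Orient $C$ so that the edges of $X$ lead from columns to rows. For an edge $f=rc$, let $P_f$ be the forward path along $C$ from $c$ to $r$. Then
$$M_f=X+f-(P_f\cap X)+(P_f\cap Y).$$
This also holds for $f\in X$ and $f\in Y$ if we define $M_f$ to be $X$ and $Y$, respectively. The $e_i$ and the $f_i$ match the same vertices. Hence $\sum_i(P_{e_i}-P_{f_i})$ is a circulation on $C$, and so is a multiple of $C$. It follows that $\sum_i(M_{e_i}-M_{f_i})$ equals $\sum_i(e_i-f_i)$ plus a multiple of $X-Y$. This gives (2) with $\alpha+\beta=|I|$. Since $m>4D$, each of $X,Y$ has an edge distinct from all $e_i,f_i$. Evaluating (2) at these edges shows that $\alpha,\beta\ge0$.

Applying $h$ to (2) gives $\sum_{i\in I}h(M_{e_i})\le|I|h^*+D\gamma$. Every term exceeds $h^*$, so every term is at most $h^*+D\gamma$.

The chord provided by Lemma 12 splits $C$ into cycles of length at most
$$m-m/D+1\le\bigl(1-\tfrac1{2D}\bigr)m.$$
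Apply induction to both. The term $2D^2\ln m$ decreases by at least $D$, which pays for the additional cost $D\gamma$. ∎

### 3.4 Edge probabilities

In this subsection, $n\ge4$ is any upper bound on $|V(G)|$. Fix an edge $e$ such that the set $\Omega_e$ of perfect matchings containing it is nonempty. Give $e$ the weight
$$w(e)=\lambda:=1+|\Omega|/|\Omega_e|,$$
and give all other edges weight $1$. The weight of a matching is the product of its edge weights, so $\Omega$ has total weight $2|\Omega|$.

For a vertex set $A$, let $g(A)$ be the total weight of the perfect matchings of $G-A$, divided by $2|\Omega|$. Let $G_0=G$, and let $G_1$ be obtained by deleting the ends of $e$. Then

$$g=\frac{g_0+g_1}{2},\qquad\text{where } g_i(A)=\frac{|\Omega(G_i-A)|}{|\Omega(G_i)|} \tag{3}$$

and $g_1(A)=0$ if $A$ meets $e$. We write $g(c,r)$ for $g(\{c,r\})$.

**Lemma 14** $(\ast)$**.**

*(a) For every edge $rc$, column $v$ and row $u$, we have $g(v,r)\,w(rc)\,g(c,u)\le2g(v,u)$.*

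*(b) Let $\Gamma$ be a matching with $j$ edges. Assign to each $x\in V(\Gamma)$ a neighbor $x^+$, with all the $x^+$ distinct. Then*
$$g(\{x^+:x\in V(\Gamma)\})\prod_{x\in V(\Gamma)}w(xx^+)\prod_{f\in\Gamma}g(f)\le j!\,4^j.$$

Put $\delta(c,r)=-\log_n g(c,r)$, and write $\delta(f)$ for this value when $f=rc$ is an edge. Extend the definition to pairs of columns and pairs of rows by
$$\delta(v,c)=\min_{r\in N(c)}\delta(v,r),\qquad \delta(r,u)=\min_{c\in N(r)}\delta(c,u).$$
Lemma 14(a) gives, for every vertex $x$,

$$\delta(v,u)\le\delta(v,x)+\delta(x,u)+1. \tag{4}$$

An edge $f$ is *likely* if $\delta(f)\le3$. By (4), every likely edge $rc$ satisfies

$$\delta(v,r)\le\delta(v,c)+4,\qquad\delta(c,u)\le\delta(r,u)+4. \tag{5}$$

If all edges of a connected set $F$ satisfy (5) for given $v,u\in V(F)$, then $\frac14\delta(v,\cdot)$ and $-\frac14\delta(\cdot,u)$ are level functions for $d_F$. When the edges of $F$ are likely, these functions are finite on $V(F)$.

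Call a perfect matching of $G_i$ *typical* if each of its edges has $g_i\ge n^{-2}$. By (3), its edges are then likely. For an edge $f$, the value $g_i(f)$ is the probability that a uniform perfect matching of $G_i$ contains $f$. There are at most $n^2/4$ edges, so at least three quarters of these matchings are typical.

**Lemma 15.** *If $F$ is a connected set of likely edges, then $\delta$ is $\gamma$-balanced on $G[V(F)]$ for some bounded $\gamma$.*

*Proof.* Let $uv$ be an edge of $G[V(F)]$, and let $R$ be a geodesic from $v$ to $u$. We first prove that

$$\delta(v,y)+\delta(y,u)\le\delta(v,u)+k^{O(1)}\qquad\text{for all }y\in R. \tag{6}$$

Choose $i$ with $g_i(v,u)\ge g(v,u)>0$. Take independent uniform matchings $M\in\Omega(G_i)$ and $M'\in\Omega(G_i-u-v)$. Their symmetric difference contains a path $P$ from $v$ to $u$, beginning and ending with edges of $M$.

Suppose that a given edge $rc$ lies in $P\cap M'$. Exchange the two matchings on the part of $P$ from $v$ to $r$, and delete $rc$. This maps such pairs injectively into $\Omega(G_i-v-r)\times\Omega(G_i-c-u)$. Hence
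$$\Pr[rc\in P\cap M']\le\frac{g_i(v,r)g_i(c,u)}{g_i(v,u)}\le\frac{4g(v,r)g(c,u)}{g(v,u)}.$$
By a union bound, with probability at least $1-1/n$ every $rc\in P\cap M'$ satisfies

$$\delta(v,r)+\delta(c,u)\le\delta(v,u)+3. \tag{7}$$

Fix an outcome in which this holds and $M$ is typical.

Every $x\in P$ now satisfies $\delta(v,x)+\delta(x,u)\le\delta(v,u)+3$. For interior vertices this follows from (7). For the ends it holds because the first and last edges are likely. All edges of $P$ also satisfy (5): those of $M$ are likely, and for those of $M'$ we combine (4) and (7).

Thus $\frac14\delta(v,\cdot)$ and $-\frac14\delta(\cdot,u)$ are level functions for $F'=F\cup E(P)$. Passing from $F$ to $F'$ does not increase distances. So the edges of $R$ still have bounded depth, and its vertices are still pivots. By Lemma 10, each $y\in R$ is close to $P$ with respect to $F'$. This proves (6).

Now let $u,v,u',v'$ form a 4-cycle. Lemma 11 gives a vertex $y$ on a geodesic from $v$ to $u$ that is close, with respect to $F$, to a geodesic from $v'$ to $u'$. Using (4), (5) and (6), we obtain
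$$\begin{aligned}\delta(v,u')+\delta(v',u)&\le\delta(v,y)+\delta(y,u)+\delta(v',y)+\delta(y,u')+2\\&\le\delta(v,u)+\delta(v',u')+k^{O(1)}.\end{aligned}$$
Exchanging $u$ and $u'$ gives the reverse inequality. ∎

### 3.5 Conductance

For $S\subseteq\Omega$, let $\partial S$ be the set of matchings in $S$ from which some flip leaves $S$. The edge $e$ in the next lemma may have exponentially small probability.

**Lemma 16.** *If $|S|\le|\Omega|/2$ and $|S\cap\Omega_e|\ge|\Omega_e|/2$, then $|\partial S|\ge n^{-k^{O(1)}\log n}\,|\Omega_e|$.*

*Proof.* Consider pairs $M\in\Omega\setminus S$ and $M'\in S\cap\Omega_e$ such that $M$ is typical in $G_0$ and $M'-e$ is typical in $G_1$. There are at least $|\Omega||\Omega_e|/16$ of them.

**The sequences.** Transform $M'$ into $M$ one cycle of $M\triangle M'$ at a time, ordering the cycles by their smallest vertices. For a cycle $C$, the set $F=E(C)\setminus\{e\}$ is connected, spans $C$, and consists of likely edges. On $G[V(C)]$ define
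$$h(f)=\begin{cases}0&\text{if }f\in F,\\ \delta(f)+5&\text{otherwise.}\end{cases}$$
Since $0\le\delta\le3$ on $F$, Lemma 15 shows that $h$ is $\gamma$-balanced for a bounded $\gamma$. Change $C$ by the sequence of Lemma 13.

Let $N$ be a matching in this sequence. Let $\Gamma$ be the set of chords of $C$ in $N$, and put $j=|\Gamma|$. The edge $e$ is never a chord of $C$. Both ends of the sequence have cost $0$ on $C$, apart from the contribution of $e$. Hence, for some $\Lambda=k^{O(1)}\log n$,

$$\sum_{f\in\Gamma}\delta(f)+5j\le\begin{cases}\Lambda&\text{if }e\in N,\\ \Lambda+\delta(e)&\text{if }e\notin N.\end{cases} \tag{8}$$

**The encoding.** We bound the number of pairs whose sequence visits a fixed $N$. Orient $C$, and let $x^+$ be the successor of $x$. Remove from the multiset $M+M'$ the edges of $N\setminus\Gamma$ and the edges $xx^+$ for $x\in V(\Gamma)$. What remains is a perfect matching $N'$ of $G-\{x^+:x\in V(\Gamma)\}$.

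The matchings $N,N'$, the set $\Gamma$ and the successors $x^+$ determine $M+M'$. A vertex of $C$ and one further bit then determine $(M,M')$, because $N$ agrees with $M$ on earlier cycles and with $M'$ on later ones.

Fix $\Gamma$ and the successors. For given $j$, there are at most $n^{3j}$ choices. Since $e\in M'$, every resulting $N'$ satisfies
$$w(N')\,w(N\setminus\Gamma)\prod_xw(xx^+)=w(M)w(M')\ge\lambda.$$
By Lemma 14(b) and $j!\,4^j\le n^{2j}$, the number of possible $N'$ is therefore at most
$$2|\Omega|\;n^{2j+\sum_{f\in\Gamma}\delta(f)}\;\frac{w(N\setminus\Gamma)}{\lambda}.$$
If $e\in N$, the last fraction is $1$. If $e\notin N$, it is $1/\lambda$, while $n^{\delta(e)}=2|\Omega|/|\Omega_e|\le2\lambda$. In both cases, (8) bounds this count by $4|\Omega|n^{\Lambda-3j}$.

Summing over all choices, at most $8n^{\Lambda+2}|\Omega|$ pairs visit $N$. Every sequence starts in $S$ and ends outside it, so it visits $\partial S$. Hence $|\partial S|\ge|\Omega_e|/(128n^{\Lambda+2})$. ∎

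*Proof of Theorem 6.* Let $0<|S|\le|\Omega|/2$. Reveal the partners of the rows of a matching in $S$ in a fixed order. Stop when, for the first time, more than half of the perfect matchings containing the revealed edges lie in $S$. This happens after at least one edge, and at the latest when all edges are revealed.

Let $e$ be the last revealed edge and $\pi$ the set of earlier ones. Write $\Omega_\pi$ for the set of perfect matchings containing $\pi$. The resulting sets $\Omega_{\pi+e}$ cover $S$. Lemma 16, applied to the graph $G-V(\pi)\in\mathcal K_k$, gives
$$|\partial S\cap\Omega_\pi|\ge n^{-k^{O(1)}\log n}\,|\Omega_{\pi+e}|.$$
A given matching lies in $\Omega_\pi$ for at most $n^2$ of the pairs $(\pi,e)$. Summing yields $|\partial S|\ge n^{-k^{O(1)}\log n}|S|$.

Each available flip has probability at least $n^{-2}$, so $\Phi\ge n^{-k^{O(1)}\log n}$. Now (1) and $|\Omega|\le n!$ give the theorem. ∎

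## 4 Conclusion

For hereditary, twin-closed classes of chordal bipartite graphs, traps decide whether flips sample perfect matchings in quasi-polynomial time. Excluding one height of trap gives mixing time $n^{O(\log n)}$, and allowing all heights forces mixing time $2^{\Omega(n)}$.

It remains open which twin-closed subclasses of $\mathcal K_k$ mix in polynomial time. Proposition 5 suggests that the further obstructions resemble large binary trees. One may also ask for a gap theorem for non-bipartite classes, such as those considered in [3, 8]. Both our distances and Lemma 14 depend on the bipartition.

## A Proofs omitted from Section 2

### A.1 Proof of Proposition 4

Heredity is immediate. A chordless cycle of length at least six contains no pair of twins, so adding a twin preserves chordal bipartiteness. It remains to show that a shortest $k$-trap contains no pair of twins $x,x'$. By symmetry, suppose that they are columns.

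Distinct columns of $S_1\cup S_2$ have distinct neighborhoods by (T1). Within the trap, a column of $T$ has no neighbor outside $T$, whereas every other column has one. A column of $B$ is adjacent to a row of $B$ or to both staircases, whereas a staircase column is not.

Hence $x,x'$ both lie in $B$ or both lie in $T$. Deleting the part of that path after $x$, up to and including $x'$, gives a shorter trap. ∎

### A.2 Proof of Proposition 5

**Construction.** Subdivide every edge of the complete binary tree of depth $q$ once. Call the result $\mathcal T$, and let $m=\Theta(2^q)$ be its number of nodes. Take a 4-cycle, or *square*, for each node. Glue the squares of adjacent nodes along a side, using distinct sides of each square and opposite sides at subdivision nodes.

This gives an outerplanar bipartite graph $O$, in which the glued edges are the chords of the outer cycle. Obtain $G$ by adding $m^3$ new paths of length three, called *ears*, between the ends of each outer edge. Then $n=\Theta(m^4)$. Since $G$ is built by gluing squares along edges, it is chordal bipartite. Its 4-cycles are the squares of $O$ and the squares formed by an ear and its outer edge.

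**No large trap.** Suppose that $C$ is a $32$-trap. As in Lemma 3, assume that both staircases have height exactly $32$. Put $\ell=0$ on $B$, $\ell=i$ on the $i$th steps, and $\ell=33$ on $T$. The *slack* $\ell(r)-\ell(c)$ is nonnegative on all edges of $G[V(C)]$, and at most $1$ on $C$.

The partition $\Omega_0,\Omega_1,\Omega_2$ from Theorem 2 applies equally to $G[V(C)]$. The two perfect matchings of $C$ lie in $\Omega_1$ and $\Omega_2$, and they are connected by flips [7]. Hence $\Omega_0$ is nonempty, so some chord joins $B$ to $T$. Its slack is $33$.

Take a quadrangulation containing this chord. In a square, the two pairs of opposite edges have equal total slack. So each side has an adjacent side with at least half its slack. Starting at the chord, we can therefore pass through six successive squares, entering and leaving each interior one through adjacent sides.

An ear square shares only one side with other squares, so the four interior squares belong to $O$. One of the middle two corresponds to a subdivision node. It is entered and left through opposite sides, a contradiction. Thus $G\in\mathcal K_{32}$.

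**Slow mixing.** A perfect matching uses either the middle edge of an ear or its two end edges. In the second case, replace the ear by its outer edge. This projects $\Omega(G)$ onto $\Omega(O)$. The probability of a projected matching is proportional to $(m^3+1)^{-j}$, where $j$ is its number of chords. A flip projects to a flip or to no change.

Let $X,Y$ be the perfect matchings of the outer cycle, and let $p$ be their common probability. For $M\in\Omega(O)$, let $I(M)$ be the set of squares enclosed by the cycles of $M\triangle X$. This set determines $M$, and a flip changes it by one square. The chords in $M$ correspond to the edges of $\mathcal T$ leaving $I(M)$. Also $|I(X)|=0$ and $|I(Y)|=m$.

If at most $j$ edges leave a set $I$, then $|I|$ equals $0$ or $m$, plus a signed sum of at most $j$ sizes of proper rooted subtrees. These subtrees have at most $2q$ different sizes. So $|I|$ takes at most $2\binom{4q+j}{j}$ values. For a sufficiently small constant $\varepsilon>0$, $j=\lfloor\varepsilon q\rfloor$ and large $q$, this is less than $2^q\le m-1$. Hence there is an $s$ with $0<s<m$ such that more than $\varepsilon q$ edges leave every set of size $s$.

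At most $2m^j$ sets have exactly $j$ leaving edges. Therefore
$$\Pr[\,|I|=s\,]\le p\sum_{j>\varepsilon q}2m^{-2j}\le4p\,m^{-2\varepsilon q}.$$
The events $|I|<s$ and $|I|>s$ each have probability at least $p$, and the chain can leave either one only by entering $|I|=s$. The less probable of them gives $\Phi\le4m^{-2\varepsilon q}=n^{-\Omega(\log n)}$. Apply (1). ∎

## B A proof omitted from Section 3.4

*Proof of Lemma 14.* (a) For an edge $rc$, the product $w(rc)g(c,r)$ is its probability in the weighted distribution, and so is at most $1$. This settles the cases $c=v$ and $r=u$.

Otherwise take $M\in\Omega(G-v-r)$ and $M'\in\Omega(G-c-u)$. The path of $M\triangle M'$ starting at $v$ ends at $r$ or at $c$, by parity. Exchange the two matchings along it. Add $rc$ to the second matching if the path ends at $r$, and to the first if it ends at $c$.

The result lies in $\Omega(G)\times\Omega(G-v-u)$ and has weight $w(M)w(M')w(rc)$. The map is injective in each of the two cases, which proves (a).

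(b) Let $A$ consist of $j$ columns and $j$ rows, and fix a column $a\in A$. For $M\in\Omega(G)$ and $M'\in\Omega(G-A)$, the alternating path from $a$ ends at a row $b\in A$. Exchanging along it gives
$$g(A)\le\sum_b g(a,b)\,g(A\setminus\{a,b\}).$$
Write $\Gamma=\{u_1v_1,\dots,u_jv_j\}$. By induction,
$$g(\{x^+:x\in V(\Gamma)\})\le\sum_\sigma\prod_{i=1}^j g(u_i^+,v_{\sigma(i)}^+),$$
where $\sigma$ ranges over the $j!$ permutations.

Fix $\sigma$ and multiply its term by the remaining factors in (b). Along each cycle of $\sigma$, the factors can be arranged cyclically as
$$g(v_i,u_i)\;w(u_iu_i^+)\;g(u_i^+,v_{\sigma(i)}^+)\;w(v_{\sigma(i)}^+v_{\sigma(i)})\;g(v_{\sigma(i)},u_{\sigma(i)})\cdots.$$
For a cycle of length $t$, applying (a) a total of $2t-1$ times bounds this product by $2^{2t-1}g(v_i,v_i^+)w(v_i^+v_i)\le4^t$. Each permutation therefore contributes at most $4^j$. ∎
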